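# Annealed ℓ₀-Penalized Robust Regression without Moment Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sparse linear regression when neither the covariates nor the noise need have any finite moment. We show that the classical theory of estimation and selection holds once the squared error $a^2$ in coordinate $j$ is replaced by $\mathbb E\min(a^2x_j^2,1)$. In this loss, a polynomial-time estimator attains the rate $s\log(d)/n$, and the oracle rate $s/n$ under a beta-min condition, from $n\gtrsim s\log d$ observations. The result covers well-conditioned Gaussian copulas with arbitrary symmetric marginals, and general dependent designs that satisfy a truncated isometry condition and have tail index above one. For independent covariates we obtain exact sign recovery, with constants that do not depend on any distribution. For tail index $\alpha<2$ the estimation error is of order $(s\log(d)/n)^{1/\alpha}$, polynomially smaller than the Gaussian rate. Lower bounds show that these rates are optimal design by design.

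## 1 Introduction

Consider i.i.d. observations from the model
$$y=x^\top\beta^*+\varepsilon,\qquad x\in\mathbb R^d,$$
where $\mathcal S=\operatorname{supp}(\beta^*)$ has at most $s$ elements, $s\ge1$, and $d$ may far exceed the sample size. We are interested in covariates that are heavy-tailed, possibly with infinite variance or mean.

Pan, Sun and Zhou (2021) analysed iteratively reweighted $\ell_1$-penalized Huber regression. Their estimator has error $\sqrt{s\log(d)/n}$, and reaches the oracle rate $\sqrt{s/n}$ when the nonzero coefficients exceed $\sqrt{\log(d)/n}$. Their noise may be heavy-tailed, but their covariates are sub-exponential. They asked whether robustness in the covariates can be combined efficiently with variable selection. Work on this question has treated large covariate values as a nuisance and has aimed at the Gaussian rates.

When the variance is infinite, the Gaussian rates are the wrong target, because a large covariate value is highly informative about its coefficient. The relevant quantities are
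$$v_j(a)=\mathbb E\min(a^2x_j^2,1),\qquad D(\delta)=\sum_{j=1}^d v_j(\delta_j).\tag{1}$$
For small $a$, $v_j(a)\asymp a^2$ if $x_j$ has finite variance, and $v_j(a)\asymp|a|^\alpha$ if it has Pareto tails of index $\alpha<2$. With $\sigma$ denoting a noise scale, our results are as follows.

1. A polynomial-time estimator satisfies $D((\hat\beta-\beta^*)/\sigma)\lesssim s\log(d)/n$. The bound improves to $s/n$ when $v_j(\beta_j^*/\sigma)\gtrsim\log(d)/n$ on $\mathcal S$ (Theorem 1).
2. For independent covariates with any symmetric laws, and independent noise with any law, the same beta-min condition gives exact sign recovery (Theorem 2).
3. These bounds are optimal for each fixed design law, in the senses stated in Theorem 4. The independence in item 2 cannot be replaced by the dependence condition of item 1.

For Cauchy covariates, for example, the detectable signal size is $\log(d)/n$ instead of $\sqrt{\log(d)/n}$. The procedure needs no knowledge of $s$, $\sigma$ or the marginal laws, and it tolerates some corrupted observations.

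### 1.1 Related literature

**Heavy-tailed covariates.** Shrinkage and filtering methods use fourth or higher moments (Fan, Wang and Zhu, 2021; Sasai and Fujisawa, 2024). The weakest assumption we know for an efficient estimator of this kind is $2+\eta$ moments (Zhou, Zhang, Zhang and Wang, 2026). Loh (2017) treats local stationary points of losses that downweight large covariates. Median-of-means estimators (Lecué and Lerasle, 2020) have no general polynomial-time guarantee, and basis pursuit can fail under weak moments (Lecué and Mendelson, 2017). None of these works gives a rate faster than the Gaussian one.

**Infinite variance.** In fixed dimension, the rate $n^{-1/\alpha}$ for $M$-estimators is classical (Davis, Knight and Liu, 1992; Davis and Wu, 1997). Li and Zhang (2013) use i.i.d. stable matrices with $\alpha$ near zero for compressed sensing, and Krishnan (2025) proves an isometry property for stable matrices. To our knowledge, no high-dimensional minimax or oracle theory was available.

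**Methods.** We use graduated nonconvexity (Blake and Zisserman, 1987) and coordinatewise minima of $\ell_0$ problems (Beck and Eldar, 2013; Hazimeh and Mazumder, 2020). Summing the gains of single-coordinate moves is a device from greedy selection (Zhang, 2011). Screening on a second sample follows Ndaoud and Tsybakov (2020), and offset symmetrization follows Liang, Rakhlin and Sridharan (2015). The new step is a descent inequality whose terms are Lipschitz functions of sums of bounded univariate features. It reduces the uniform analysis to one column at a time.

### 1.2 Notation

Let $h(u)=\max(-1,\min(u,1))$ and $m(u)=h(u)^2=\min(u^2,1)$. Tukey's biweight loss is
$$\rho(u)=1-\{1-m(u)\}^3.$$
We write $\ell=\log d+t$, where $t\ge1$ is a confidence parameter. The letters $c,C$ denote positive constants that depend only on the constants $\alpha,A$ in Conditions 1 and 2.

## 2 Annealed ℓ₀-penalized M-estimation

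### 2.1 Designs and noise

We consider two classes of designs.

**Condition 1.** There are $\alpha\in(1,2]$ and $A\ge1$ such that:

- (a) $A^{-1}D(\delta)\le\mathbb E\,m(x^\top\delta)\le AD(\delta)$ whenever $\|\delta\|_0\le n$ and $D(\delta)\le1/A$;
- (b) $v_j(\eta a)\le A\eta^\alpha v_j(a)$ whenever $0<\eta\le1$ and $v_j(a)\le1/A$.

Part (a) is a truncated form of the sparse eigenvalue condition. The dependence is otherwise unrestricted. Here are two examples.

- Suppose $\mathbb E(x^\top\delta)^2\le B\|\delta\|_2^2$ and $\mathbb P(|x^\top\delta|\ge\|\delta\|_2/B)\ge1/B$ for all $\delta$. Then $\mathbb E\,m(x^\top\delta)\asymp\min(\|\delta\|_2^2,1)$, so Condition 1 holds with $\alpha=2$.
- Suppose $x=Mz$, where $z$ has i.i.d. symmetric $\alpha$-stable entries with $1<\alpha<2$, and $\|M^\top\delta\|_\alpha\asymp\|\delta\|_\alpha$. Then $\mathbb E\,m(x^\top\delta)\asymp\min(\|\delta\|_\alpha^\alpha,1)$, so Condition 1 holds.

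**Condition 2.** $x_j=\varphi_j(g_j)$, where the $\varphi_j$ are arbitrary odd functions and $g\sim N(0,\Sigma)$. The matrix $\Sigma$ has unit diagonal and eigenvalues in $[1/A,A]$.

Condition 2 places no restriction on tails. With $A=1$ it includes every vector of independent symmetric covariates.

The procedure takes a floor $\tau_0>0$ for the noise scale, which may be very small. Let $c_0$ be a small constant, chosen in Section C.1, and let $\sigma\ge\tau_0$ be any number with $\mathbb E\,m(\varepsilon/\sigma)\le c_0$. Such a number exists for every noise law.

**Condition 3.** One of the following holds:

- (i) $\varepsilon$ is independent of $x$, and at least one of $x,\varepsilon$ has a symmetric law;
- (ii) $\varepsilon$ is symmetric given $x$, and $\mathbb E\{m(\varepsilon/\tau_0)\mid x\}\le c_0$ almost surely.

We have two independent samples, each of size $n$. In each, up to $q\ge0$ observations may be replaced arbitrarily. The replacements in the first sample must be independent of the clean second sample.

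### 2.2 The procedure

Let $P_n$ denote the average over the clean sample in use, and put
$$F_\tau(\beta)=P_n\,\rho\Big(\frac{y-x^\top\beta}{\tau}\Big)+\lambda\|\beta\|_0 .$$
Let $\tilde F_\tau$ be the same function computed from the observed data, so that $|\tilde F_\tau-F_\tau|\le q/n$. For a large constant $C_0$ we take
$$C_0\,\frac{\log d+t+q}{n}\le\lambda\le\frac1{C_0s}.\tag{2}$$
The lower endpoint does not involve $s$. It is a valid choice when $n\ge C_0^2s(\log d+t+q)$.

A *coordinate search* at scale $\tau$ never increases $\tilde F_\tau$, and returns a point at which no change of a single coordinate lowers $\tilde F_\tau$ by more than $2/n$. Section 3 implements it. Let $c_1$ be a small constant.

**Annealing stage (first sample).** Start from $\beta=0$ and $\tau=2^J\tau_0$, where $J\ge0$ is the least integer with $\tilde F_\tau(0)\le c_1$. While $\tau>\tau_0$, run a coordinate search from $\beta$ at scale $\tau/2$, and call the result $\beta'$. If $\tilde F_{\tau/2}(\beta')\le c_1$, replace $(\beta,\tau)$ by $(\beta',\tau/2)$; otherwise stop. Denote the final pair by $(\tilde\beta,\hat\tau)$.

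**Refinement stage (second sample).** We define two estimators.

- $\hat\beta$ is the result of a coordinate search from $\tilde\beta$ at scale $\hat\tau$.
- $\check\beta$ updates all coordinates of $\tilde\beta$ simultaneously. Let $\tilde L_j(b)$ be the observed unpenalized loss at scale $\hat\tau$ when $\tilde\beta_j$ alone is replaced by $b$. Let $b_j$ minimize $\tilde L_j$ to within $1/n$. Set $\check\beta_j=b_j$ if $\tilde L_j(0)-\tilde L_j(b_j)\ge\lambda$, and $\check\beta_j=0$ otherwise.

### 2.3 Deterministic analysis

For given $\beta$ and $\tau$, write
$$\delta=(\beta^*-\beta)/\tau,\quad u_j=x_j\delta_j,\quad u=\sum_ju_j,\quad\xi=\varepsilon/\tau,\quad r=\xi+u .$$
Let $N_+=|\operatorname{supp}\beta\setminus\mathcal S|$ and $N_-=|\mathcal S\setminus\operatorname{supp}\beta|$, and put $\gamma=2(1+q)/n$. For $0<\eta\le1$ define
$$G_\eta=\sum_j\{\rho(r)-\rho(r-\eta u_j)\}.$$
This is the sum of the gains from moving each coordinate, separately, a fraction $\eta$ of the way to its true value.

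**Proposition 1.** If $\beta$ is returned by a coordinate search at scale $\tau$, then for every $\eta\in(0,1]$,
$$P_nG_\eta\le\gamma(s+N_+)+\lambda N_- .\tag{3}$$
Moreover, $P_n\,m(x_j\beta_j/\tau)\ge(\lambda-2\gamma)/6$ for each $j\in\operatorname{supp}\beta$.

The main step is a lower bound on the same gains. Call $\Gamma(\delta,\xi)$ *admissible* if it is a finite sum of terms
$$g\Big(\sum_jf(x_j\delta_j),\,\xi\Big)$$
with the following properties: $f$ is piecewise polynomial with finitely many pieces, $|f|\le C|h|$, $g$ is $C$-Lipschitz in its first argument, and $g(0,\xi)=0$.

**Proposition 2.** Under Condition 1 or 2 there are $c_*\in(0,1)$, a convex combination $G$ of at most two of the $G_\eta$, and an admissible $\Gamma$, all depending only on $(\alpha,A)$, such that pointwise
$$G\ge\Gamma(\delta,\xi),\qquad|\Gamma(\delta,\xi)-\Gamma(\delta,0)|\le C|h(\xi)|.\tag{4}$$
If $\|\delta\|_0\le n$ and $D(\delta)\le c_*$, then
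$$c_*D(\delta)\le\mathbb E\,m(x^\top\delta)\le CD(\delta).\tag{5}$$
If in addition $\xi$ is symmetric given $x$ and $\mathbb E\{m(\xi)\mid x\}\le c_*$, which includes the case $\xi=0$, then
$$\mathbb E\,\Gamma(\delta,\xi)\ge c_*D(\delta).\tag{6}$$

### 2.4 Random analysis

**Proposition 3.** Assume (2), and let $\xi$ be a fixed multiple of $\varepsilon$, possibly zero. With probability at least $1-Ce^{-t}$, the following hold for all $a\in\mathbb R$, $j\le d$ and $\delta\in\mathbb R^d$:
$$|(P_n-\mathbb E)\,\rho(a\varepsilon+x^\top\delta)|\le C/\sqrt{C_0}\quad\text{if }\|\delta\|_0\le1/\lambda,\tag{7}$$
$$P_n\,m(ax_j)\le2v_j(a)+C\ell/n,\tag{8}$$
$$(\mathbb E-P_n)\,\Gamma(\delta,\xi)\le\frac{c_*}2D(\delta)+C\,\frac{st+\ell\,|\operatorname{supp}\delta\setminus\mathcal S|}{n}.\tag{9}$$

The proof of Proposition 3 uses nothing about the tails of $x$ or the dependence among its coordinates. To state the main results, define the set of weak signals
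$$\mathcal W=\{j\in\mathcal S:\ v_j(\beta_j^*/\sigma)<C_1\lambda\}.$$

**Theorem 1.** Assume Condition 1 or 2, and Condition 3. There are constants $c_0,c_1,C_0,C_1$, depending only on $(\alpha,A)$, such that under (2), with probability at least $1-Ce^{-t}$,
$$D\Big(\frac{\hat\beta-\beta^*}{\sigma}\Big)\le C\Big\{\frac{s(t+q)}n+\lambda|\mathcal W|\Big\},$$
$$|\operatorname{supp}\hat\beta\,\triangle\,\mathcal S|\le C\Big\{\frac{s(t+q)}{n\lambda}+|\mathcal W|\Big\}.$$

For clean data and fixed $t$, the loss is always $O(s\log(d)/n)$ at the smallest allowed $\lambda$. When there are no weak signals, the loss is $O(s/n)$ and the number of selection errors is $O(s/\log d)$.

**Theorem 2.** Suppose $x_1,\dots,x_d,\varepsilon$ are independent and each $x_j$ is symmetric. The laws are otherwise arbitrary, and may differ across $j$ and depend on $n$. There are absolute constants such that under (2), with probability at least $1-Ce^{-t}$,
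$$\operatorname{supp}\check\beta\subseteq\mathcal S,\qquad\max_jv_j\Big(\frac{\check\beta_j-\beta_j^*}{\sigma}\Big)<C_1\lambda,$$
$$D\Big(\frac{\check\beta-\beta^*}{\sigma}\Big)\le C\,\frac{s(t+q)}n+\sum_{j\in\mathcal W}v_j(\beta_j^*/\sigma).$$
In particular, $\operatorname{sign}(\check\beta)=\operatorname{sign}(\beta^*)$ when $\mathcal W=\emptyset$.

Asymmetric independent covariates, and an intercept, are handled by applying Theorem 2 to differences of disjoint pairs of observations. The functions $v_j$ then refer to the differenced covariates.

**Corollary 1.** In the setting of Theorem 1, suppose $\mathbb P(|x_j|>z)\asymp z^{-\alpha}$ for $z\ge1$, uniformly in $j$, with $0<\alpha<2$. Take $q=0$, $t\le\log d$, the smallest $\lambda$ in (2), and $n/(s\log d)$ sufficiently large. Then with probability at least $1-Ce^{-t}$,
$$\|\hat\beta-\beta^*\|_2\le\|\hat\beta-\beta^*\|_\alpha\lesssim\sigma\Big(\frac{s\log d}n\Big)^{1/\alpha}.$$
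If $\min_{j\in\mathcal S}|\beta_j^*|$ exceeds a large multiple of $\sigma(\log(d)/n)^{1/\alpha}$, the bound improves to $\sigma(st/n)^{1/\alpha}$. In the setting of Theorem 2, $\check\beta$ then recovers all signs.

This follows because $v_j(a)\asymp\min(|a|^\alpha,1)$ under the tail assumption.

**Remark 1 (scope).** Condition 3 excludes noise that is both asymmetric and heteroscedastic, which Pan, Sun and Zhou allow for light-tailed designs. Our oracle bound contains $st$ where theirs contains $s+t$. We do not claim that the dependence on $q$ is optimal. The case $\alpha\le1$ under Condition 1(a) alone remains open, as does the exact selection threshold under dependence.

## 3 Optimization Algorithm

Fix a coordinate $j$. Its *candidates* are $0$ and all values that place some scaled residual with $x_{ij}\ne0$ on the grid $\{k/(2n):|k|\le2n\}$. There are $O(n^2)$ of them.

Any real value can be moved to a candidate without a residual crossing a grid point. Since $\rho$ is $2$-Lipschitz and is constant outside $[-1,1]$, the loss changes by at most $1/n$. Hence the best candidate solves the univariate problem, with or without the penalty, to within $1/n$.

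The coordinate search scans all coordinates and candidates. It makes any move that lowers $\tilde F_\tau$ by at least $1/n$, and stops when there is none.

**Theorem 3.** The whole procedure uses $O\{dn^4(1+\log_+(\|y\|_\infty/\tau_0))\}$ arithmetic operations, where $y$ is the observed response vector.

*Proof.* Each search starts from a nonnegative objective of size $O(1)$, so it makes $O(n)$ moves. A scan costs $O(dn^3)$. Since $\rho(u)\le3u^2$, we have $J=O(1+\log_+(\|y\|_\infty/\tau_0))$. ∎

## 4 Lower Bounds

Take $q=0$ and $\sigma=1$. Let $\varepsilon=\kappa\zeta$ be independent of $x$, where $\zeta$ is standard Gaussian or Cauchy, and $\kappa\in(0,1]$ is a constant for which $\mathbb E\,m(\varepsilon)\le c_0$. The estimator may know the laws of $x$ and $\varepsilon$. Constants in this section may depend on $\kappa$.

**Theorem 4.** Consider a sample of size $n$.

1. *Oracle rate.* Let $x$ have any law with $\mathbb P(x_j\ne0)>1/n$, and let the noise be Gaussian. Every estimator has $\sup_{\beta}\mathbb E\,D(\hat\beta-\beta)\ge cs/n$. This holds even if the support is known and its coefficients are arbitrarily large.
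2. *Minimax rate.* Suppose that no $x_j$ is almost surely zero, and that the upper bound in Condition 1(a) and Condition 1(b) hold for some $\alpha>0$. Let the noise be Cauchy, $d\ge C$, $s\le d/8$ and $n\ge s\log(d/s)$. For every estimator,
$$\sup_{\|\beta\|_0\le s}\mathbb P\{D(\hat\beta-\beta)\ge cs\log(d/s)/n\}\ge1/2.$$
Already for $s=1$, no method recovers the support with probability above $1/2$ uniformly over signals with $v_j(\beta_j)\ge c\log(d)/n$.
3. *Selection for every law.* Let the covariates be independent, the noise Gaussian, and $n\ge s\ge C$. Let $a_j\ne0$ satisfy $v_j(a_j)\le c\log(s)/n$ for $j\le s$. Every method misidentifies the support with probability at least $1/2$ for some $\beta$ with $\beta_j\in\{0,a_j\}$ for $j\le s$ and $\beta_j=0$ for $j>s$.
4. *Dependence.* For $1<\alpha<2$, $n\ge s$ and $d>s$, there is a design satisfying Condition 1, with $A$ depending only on $\alpha$, that has the following property under Gaussian noise. Every method misidentifies the support with probability at least $1/4$ for some $(s+1)$-sparse $\beta$ whose nonzero entries all satisfy $v_j(\beta_j)\ge cs^{1-\alpha/2}/n$.

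By parts 2 and 3, the threshold in Theorem 2 is optimal for every $s$ under polynomial tails, and for every covariate law when $s\ge d^{\,c}$. Part 4 shows that, for dependent designs with infinite variance, the oracle rate can be attainable while exact selection is impossible.

## Supplementary Material

## A Preliminaries

Direct calculation gives
$$m\le\rho\le3m,\qquad\rho(2u)\le4\rho(u),\qquad|\rho'|\le2,\qquad|\rho''|\le6,$$
and $\rho''$ is Lipschitz. Also $u\rho'(u)\ge0$ for all $u$, and $u\rho'(u)\ge3u^2$ for $|u|\le1/2$. We use $m(a+b)\le2m(a)+2m(b)$ and $v_j(2a)\le4v_j(a)$ without comment. Each $v_j$ is continuous and nondecreasing in $|a|$.

Let $R(r,u)=\rho(r+u)-\rho(r)-\rho'(r)h(u)$. Then
$$|R(r,u)|\le3m(u),\qquad R(r,u)\ge\{1-C|h(r)|\}\,m(u).\tag{10}$$
Indeed, for $|u|\le1$ we have $R=u^2\int_0^1(1-z)\rho''(r+zu)\,dz$. For $|u|>1$, $R$ is bounded by $3$ and is Lipschitz in $r$. Finally, $R(0,u)=\rho(u)\ge m(u)$.

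Since $\max(|u+\xi|,|u-\xi|)\ge\max(|u|,|\xi|)$, any $\xi$ that is symmetric given $u$ satisfies
$$\max\{\mathbb E\,m(u),\mathbb E\,m(\xi)\}\le2\,\mathbb E\,m(u+\xi).\tag{11}$$

Multiplying each $(x_i,\varepsilon_i)$ by an independent random sign changes none of our objectives. If $x$ is symmetric and independent of $\varepsilon$, this operation preserves the law of $x$ and the independence, and it makes the noise symmetric. We may therefore assume throughout that $\varepsilon$ is symmetric given $x$.

**Lemma A.1.** Let $(x_{ij},w_i)$, $i\le n$, be i.i.d. with $|w_i|\le K$. Let $f$ be piecewise polynomial with finitely many pieces and $|f|\le K|h|$. For $\theta>0$ put
$$Y=\sup_{a\in\mathbb R}\big\{n\,|(P_n-\mathbb E)\,wf(ax_j)|-\theta nv_j(a)\big\}.$$
Then $\mathbb P\{Y>K'(1+z)\}\le e^{-z}$ for all $z\ge0$, where $K'$ depends only on $f,K,\theta$.

*Proof.* Constants in this proof may depend on $f$ and $K$. For $k\ge0$, consider the functions $wf(ax_j)$ with $nv_j(a)\le2^k$. They form a semialgebraic family, and hence a VC-subgraph class of bounded index. Because $|h(ax_j)|$ increases with $|a|$, the class has a bounded envelope with second moment at most $C2^k/n$.

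Let $Z_k$ be the supremum of $n|(P_n-\mathbb E)\,wf(ax_j)|$ over this class. The maximal inequality for VC classes (van der Vaart and Wellner, 1996, Theorem 2.14.1) gives $\mathbb EZ_k\le C2^{k/2}$. By Bousquet's (2002) inequality, with probability at least $1-e^{-z-k-1}$,
$$Z_k\le C\big\{\sqrt{2^k(z+k+1)}+z+k+1\big\}.$$
The right side is at most $\theta2^{k-1}\mathbf 1(k\ge1)+K'(1+z)$. Take a union bound over $k$, and for each $a$ use the least $k$ with $nv_j(a)\le2^k$. ∎

**Lemma A.2.** Under Condition 2 the following hold.

1. For bounded functions $\psi_j$, the variance of $\sum_j\psi_j(g_j)$ lies between $A^{-1}$ and $A$ times $\sum_j\operatorname{Var}\psi_j(g_j)$.
2. Let $V=\sum_j\psi_j(g_j)$, where the $\psi_j$ are odd, $|\psi_j|\le b$ and $\sum_j\mathbb E\psi_j^2\le p<1$. Then $\mathbb P(|V|>w)\le2e^{1/(Ab^2)}p^{w/(Ab)}$.
3. Let $N=\sum_j\mathbf 1(g_j\in E_j)$ and $\mathbb EN\le p$. Then $\mathbb EN(N-1)=o(p)$ as $p\to0$, at a rate that depends only on $A$.

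*Proof.* Part 1 is known; see Guo and Zhang (2022). Let $c_k\in\mathbb R^d$ collect the $k$-th normalized Hermite coefficients of the functions. The variance equals $\sum_{k\ge1}c_k^\top\Sigma^{\circ k}c_k$. By Schur's theorem, each entrywise power $\Sigma^{\circ k}$ has its spectrum in $[1/A,A]$.

For part 2 we use Theorem 1 of Chen, Dafnis and Paouris (2015): if $\Sigma\preceq AI$, then $\mathbb E\prod_j\phi_j(g_j)\le\prod_j\{\mathbb E\phi_j(g_j)^A\}^{1/A}$ for nonnegative $\phi_j$. By symmetry,
$$\mathbb Ee^{zA\psi_j}\le1+b^{-2}\,\mathbb E\psi_j^2\,\{\cosh(zAb)-1\}.$$
Hence $\mathbb Ee^{zV}\le\exp\{pe^{zAb}/(Ab^2)\}$ for $z\ge0$. Take $z=\log(1/p)/(Ab)$ and apply Markov's inequality.

For part 3, let $c_k$ refer to the indicators. Then
$$\mathbb EN(N-1)\le p^2+\sum_{k\ge1}c_k^\top(\Sigma^{\circ k}-I)c_k,\qquad\sum_k\|c_k\|_2^2\le p.$$
The $k$-th normalized Hermite polynomial has $L^4$ norm at most $3^{k/2}$, so Hölder's inequality gives $\|c_k\|_2^2\le3^kp^{3/2}$.

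The off-diagonal entries of $\Sigma$ are at most $1-1/A$ in modulus, and its rows have squared norm at most $A^2$. Thus $\|\Sigma^{\circ k}-I\|\le A^2(1-1/A)^{k-2}$ for $k\ge3$. For every $k_0\ge2$ we obtain
$$\mathbb EN(N-1)\le p^2+A3^{k_0+1}p^{3/2}+A^2(1-1/A)^{k_0-1}p.$$
Let $p\to0$ and then $k_0\to\infty$. ∎

## B Proofs of Propositions

### B.1 Proof of Proposition 1

No change of one coordinate lowers $F_\tau$ by more than $\gamma$. Moving $\beta_j$ to $\beta_j+\eta\tau\delta_j$ changes the scaled residual from $r$ to $r-\eta u_j$. It raises the penalty only if $j\in\mathcal S\setminus\operatorname{supp}\beta$. Summing over the at most $s+N_+$ indices with $\delta_j\ne0$ gives (3).

Now let $\beta_j\ne0$ and put $w=x_j\beta_j/\tau$. Setting $\beta_j$ to zero must raise the loss by at least $\lambda-\gamma$. Doubling it cannot lower the loss by more than $\gamma$. Adding these statements and using (10),
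$$\lambda-2\gamma\le P_n\{\rho(r+w)+\rho(r-w)-2\rho(r)\}\le6P_n\,m(w).\qquad∎$$

### B.2 Proof of Proposition 2

Write $D=D(\delta)$, and define
$$g_\eta(w,\xi)=\rho'(\xi+w/\eta)\,h(w)-2(|w|-1)_+ .$$
This function is Lipschitz in $w$ and vanishes at $w=0$. It satisfies $|g_\eta(w,\xi)-g_\eta(w,0)|\le6|h(\xi)|$.

The map $z\mapsto\frac12\rho'(z+\xi)+\frac12\rho'(z-\xi)-\rho'(z)$ vanishes at $0$. Both the map and its derivative are bounded by $C|h(\xi)|$. Therefore
$$\big|\tfrac12g_\eta(w,\xi)+\tfrac12g_\eta(w,-\xi)-g_\eta(w,0)\big|\le C\eta^{-1}|h(\xi)|\,m(w).\tag{12}$$
We first construct $\Gamma$ under each condition and prove (6) for $\xi=0$.

**Under Condition 1.** Here (5) is assumed. Put $H=\sum_jh(\eta u_j)$ and $T=\sum_jm(\eta u_j)$. By (10), $G_\eta\ge\rho'(r)H-3T$. If $T<1$, no term is clipped, so $r=\xi+H/\eta$. Since $|\rho'|\le2$, in all cases
$$G_\eta\ge g_\eta(H,\xi)-7T=:\Gamma(\delta,\xi).$$
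Let $D\le1/A$. For $z\ge1$, Condition 1 gives
$$\mathbb ET\le A\eta^\alpha D,\qquad\mathbb P(\eta|u|>z)+\sum_j\mathbb P(\eta|u_j|>z)\le2A^2(\eta/z)^\alpha D.$$
Moreover,
$$(|H|-1)_+\le(\eta|u|-1)_++\sum_j(\eta|u_j|-1)_+ .$$
Integrating over $z\ge1$ and using $\alpha>1$, we get $\mathbb E(|H|-1)_+\le C\eta^\alpha D$.

The product $\rho'(H/\eta)h(H)$ is nonnegative. It is at least $3\eta u^2$ when $T<1$ and $|u|\le1/2$. Hence
$$\mathbb E\,\Gamma(\delta,0)\ge3\eta\,\mathbb E\{u^2\mathbf 1(|u|\le\tfrac12)\}-C\eta^\alpha D.$$

Define $K$ by $K^\alpha=A^2(4A+1)$, and suppose $D\le1/(AK^2)$. Then $D(K\delta)\le1/A$, and Condition 1 yields
$$(4A+1)D\le A^{-1}D(K\delta)\le\mathbb E\,m(Ku)\le K^2\,\mathbb E\{u^2\mathbf 1(|u|\le\tfrac12)\}+4AD.$$
The last step uses $\mathbb P(|u|>1/2)\le4\,\mathbb E\,m(u)\le4AD$. It follows that
$$\mathbb E\,\Gamma(\delta,0)\ge(3\eta/K^2-C\eta^\alpha)D.$$
Since $\alpha>1$, this is at least $cD$ for a small fixed $\eta$. We take $G=G_\eta$. For later use, note that $\mathbb E\,m(H)\le\mathbb E\,m(\eta u)+\mathbb ET\le CD$.

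**Under Condition 2.** Put $b=1/(4A)$ and $b'=\vartheta/(2A)$, where $\vartheta\in(0,1/2]$ is chosen below. Define
$$W=\sum_ju_j\mathbf 1(|u_j|\le b),\qquad Q=\sum_ju_j^2\mathbf 1(|u_j|\le b),\qquad N=\sum_j\mathbf 1(|u_j|>b).$$
Define $W'$ and $N'$ in the same way with $b'$ in place of $b$, and set
$$\Xi=\vartheta N+(|W'|-\vartheta)_++(N'-1)_+ .$$
When $N\ge1$ we have $|W|\le|W'|+N'-1$. Consequently
$$\mathbf 1(N\ge1)|W|+(N-1)_+\le2\Xi.\tag{13}$$

We have $\mathbb EN\le D/b^2$, $\mathbb EN'\le D/b'^2$ and $\mathbb EQ\le D\le\mathbb EQ+\mathbb EN$. For $D\le1/2$, Lemma A.2 gives
$$\mathbb EQ/A\le\mathbb EW^2\le AD,\qquad\mathbb E\{W^2\mathbf 1(|W|>\tfrac12)\}\le CD^2,\tag{14}$$
$$\mathbb E\,\Xi\le\vartheta D/b^2+o(D)\quad\text{as }D\to0\text{ with }\vartheta\text{ fixed}.\tag{15}$$
Here part 2 of the lemma gives $\mathbb P(|W|>w)\le CD^{4w}$ and $\mathbb P(|W'|>w)\le C_\vartheta D^{2w/\vartheta}$, and part 3 controls $(N'-1)_+$. Thus $\mathbb E\,\Xi/D$ can be made smaller than any given constant, by choosing first $\vartheta$ and then an upper bound on $D$.

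To prove (5), note that
$$m(W)+b^2N/2-C\Xi\le m(u)\le W^2+N.$$
The lower bound is trivial for $N=0$. For $N=1$ it follows from $b^2\le2m(u)+2m(W)$ and (13). For $N\ge2$ its left side is nonpositive, by (13). Taking expectations and using (14) and (15) gives (5).

We now bound the gains. By (10), the coordinates with $|u_j|\le b$ contribute to $G_\eta$ at least
$$\eta\rho'(r)W-3\eta^2Q\ge\eta g_1(W,\xi)-3\eta^2Q-4\cdot\mathbf 1(N\ge1)|W|,$$
because $r=\xi+W$ when $N=0$. A coordinate with $|u_j|>b$ contributes at least
$$\rho(u_j)-\rho((1-\eta)u_j)-4|h(r-u_j)|.$$
The first difference is nonnegative, and it is at least $b^2$ if $\eta=1$. Also $|h(r-u_j)|\le|h(\xi)|+|h(W)|+\mathbf 1(N\ge2)$. Summing and using (13),
$$G_\eta\ge\Gamma_\eta:=\eta g_1(W,\xi)-3\eta^2Q+b^2N\,\mathbf 1(\eta=1)-4|h(\xi)|\,m(N)-C\Xi,$$
where $C$ is absolute. Each $\Gamma_\eta$ is admissible.

Take $\eta=1/(2A)$ and $\zeta=1/(8A^2)$, and set
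$$G=\frac{G_\eta+\zeta G_1}{1+\zeta},\qquad\Gamma=\frac{\Gamma_\eta+\zeta\Gamma_1}{1+\zeta}.$$
Since $g_1(w,0)\ge3w^2-5w^2\mathbf 1(|w|>1/2)$, (14) gives $\mathbb Eg_1(W,0)\ge3\mathbb EQ/A-CD^2$. Therefore
$$(1+\zeta)\,\mathbb E\,\Gamma(\delta,0)\ge\Big(\frac3{4A^2}-3\zeta\Big)\mathbb EQ+\zeta b^2\,\mathbb EN-CD^2-C\,\mathbb E\,\Xi.$$
The first two terms add up to at least $\zeta b^2D$. By (15), we can fix $\vartheta$ so that $\mathbb E\,\Gamma(\delta,0)\ge cD$ for all sufficiently small $D$.

**Adding the noise.** In both constructions (4) holds. The variable $\xi$ enters only through $g_\eta(H,\xi)$, $g_1(W,\xi)$ and $|h(\xi)|m(N)$. The quantities $\mathbb E\,m(H)$, $\mathbb E\,m(W)$ and $\mathbb E\,m(N)$ are at most $CD$. Conditioning on $x$ and using symmetry and (12), we get
$$\mathbb E\,\Gamma(\delta,\xi)\ge(c-C\sqrt{c_*})D.$$
A sufficiently small $c_*$ gives (6). ∎

### B.3 Proof of Proposition 3

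The sets $\{|a\varepsilon+x^\top\delta|>z\}$ with $\|\delta\|_0\le k$ have VC dimension at most $Ck\log(ed)$, and $\rho$ is an average of their indicators. The VC inequality therefore bounds the left side of (7) by $C\sqrt{(k\log(ed)+t)/n}$. Taking $k=\lfloor1/\lambda\rfloor$ and using (2) gives (7). Inequality (8) follows from Lemma A.1 and a union bound over $j$.

For (9), it suffices to treat one term $g(U_\delta,\xi)$ of $\Gamma$, where $U_\delta=\sum_jf(x_j\delta_j)$ and $g$ is $L$-Lipschitz. Fix a small $\theta>0$, and let $e_i$ be independent random signs. Define
$$Y_j=\sup_a\Big\{2L\sum_ie_if(ax_{ij})-\theta nv_j(a)\Big\}.$$
By Lemma A.1 there is a constant $K'$ such that
$$\mathbb E\{Y_j-K'(1+z)\}_+\le K'e^{-z}\quad\text{for }z\ge0.\tag{16}$$
Put
$$\operatorname{pen}(\delta)=\theta nD(\delta)+K'(2+\ell)\,|\operatorname{supp}\delta\setminus\mathcal S|,$$
$$Z=\sup_\delta\{n(\mathbb E-P_n)\,g(U_\delta,\xi)-\operatorname{pen}(\delta)\}.$$

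We use the following form of the contraction principle, established in the proof of Theorem 4.12 of Ledoux and Talagrand (1991). Let $\Phi$ be convex and nondecreasing, let $\phi$ be $1$-Lipschitz with $\phi(0)=0$, and let $\mathcal T\subset\mathbb R^2$ be bounded. Then, for a random sign $e$,
$$\mathbb E\,\Phi\big(\sup_{\mathcal T}\{z_1+e\phi(z_2)\}\big)\le\mathbb E\,\Phi\big(\sup_{\mathcal T}\{z_1+ez_2\}\big).$$
Symmetrize, and then apply this inequality to one observation at a time, keeping the penalty in $z_1$. This gives
$$\mathbb E\,\Phi(Z)\le\mathbb E\,\Phi\Big(\sup_\delta\Big\{2L\sum_ie_iU_\delta(x_i)-\operatorname{pen}(\delta)\Big\}\Big).$$
The last supremum separates over the coordinates. It is at most
$$\sum_{j\in\mathcal S}Y_j+\sum_{j\notin\mathcal S}\{Y_j-K'(2+\ell)\}_+ .$$

Choose $\Phi(z)=\{z-sK'(2+t)\}_+$. By (16), whatever the dependence among the $Y_j$,
$$\mathbb E\,\Phi(Z)\le sK'e^{-1-t}+dK'e^{-1-\ell}\le sK'e^{-t}.$$
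Markov's inequality gives $\mathbb P\{Z>sK'(3+t)\}\le e^{-t}$. Summing over the terms of $\Gamma$, with $\theta$ small enough, proves (9). ∎

## C Proofs of Theorems

### C.1 Proof of Theorem 1

Fix $c_1<c_*^2/12$. We then choose $c_0\le c_1$ small and $C_0$ large. Write $\omega$ for any quantity that tends to zero as $c_0\to0$ and $C_0\to\infty$, with the other constants fixed. By (2), each of $\lambda s$, $q/n$, $\gamma/\lambda$ and $\ell/(n\lambda)$ is of this form.

**Step 1: localization.** Suppose that (7) and (8) hold, and that $\beta$ is returned by a coordinate search with $F_\tau(\beta)\le5c_1$. Then $\lambda(s+N_+)\le5c_1+\omega\le1$, so $\|\delta\|_0\le1/\lambda$. By (7) and (11),
$$\mathbb E\,m(x^\top\delta)\le2\,\mathbb E\rho(r)\le12c_1<c_*^2.$$
If $D(\delta)>c_*$, we could shrink $\delta$ until $D(\delta)=c_*$. This does not increase $\mathbb E\,m(x^\top\delta)$, and so contradicts (5).

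Proposition 1 and (8) also give $v_j(\beta_j/\tau)\ge\lambda/24$ for $j\in\operatorname{supp}\beta$. Hence
$$D(\delta)\le c_*,\qquad\lambda N_+\le24D(\delta).\tag{17}$$

**Step 2: annealing.** Work on the event of Proposition 3 for the first sample, with $\xi=0$ in (9). This event does not depend on the scale.

Consider a search at a scale $\tau\ge\sigma$. Its starting point has $\tilde F_{2\tau}\le c_1$, and hence $\tilde F_\tau\le4c_1$. Its output therefore has $F_\tau\le5c_1$, and Step 1 applies. Combining (6), (9), (4) and (3),
$$\frac{c_*}2D(\delta)\le\gamma(s+N_+)+\lambda s+C\,\frac{st+\ell N_+}n+C\,P_n|h(\varepsilon/\tau)|.$$
The first three terms are $\omega$, because $\lambda(s+N_+)\le1$. By (7),
$$P_n|h(\varepsilon/\tau)|\le\{P_n\rho(\varepsilon/\tau)\}^{1/2}\le(3c_0+\omega)^{1/2}.$$
So $D(\delta)\le\omega$. Now (7), (5) and (17) give
$$\tilde F_\tau(\beta)\le6\,\mathbb E\,m(\varepsilon/\tau)+6\,\mathbb E\,m(x^\top\delta)+\lambda(s+N_+)+\omega\le\omega.$$
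For suitable $c_0$ and $C_0$ this is at most $c_1$, so the step is accepted.

It follows that $\hat\tau<2\sigma$. The acceptance rule and (7) also give
$$\mathbb E\,\rho\big((y-x^\top\tilde\beta)/\hat\tau\big)+\lambda\|\tilde\beta\|_0\le2c_1,\tag{18}$$
where the expectation is over a new observation.

**Step 3: refinement.** Condition on the first sample, and put $\xi=\varepsilon/\hat\tau$. Under Condition 3(i), (18) and (11) give $\mathbb E\{m(\xi)\mid x\}\le4c_1\le c_*$. Under Condition 3(ii), the same bound holds because $\hat\tau\ge\tau_0$.

Work on the event of Proposition 3 for the second sample, with this $\xi$. By (18) and (7), $\tilde F_{\hat\tau}(\tilde\beta)\le3c_1$. So Step 1 applies to $\hat\beta$. From (6), (9), (4) and (3),
$$\frac{c_*}2D(\delta)\le C\,\frac{s(t+q)}n+\Big(\frac{C\ell}n+\gamma\Big)N_++\lambda N_- .$$
By (17), the term containing $N_+$ is at most $\omega D(\delta)$.

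Since $\hat\tau<2\sigma$, every missed index outside $\mathcal W$ has $v_j(\delta_j)\ge C_1\lambda/4$. Therefore
$$\lambda N_-\le\lambda|\mathcal W|+4D(\delta)/C_1.\tag{19}$$
For large $C_1$, both multiples of $D(\delta)$ can be absorbed on the left. This gives
$$D(\delta)\le C\{s(t+q)/n+\lambda|\mathcal W|\}.$$
The first claim follows from $D((\hat\beta-\beta^*)/\sigma)\le4D(\delta)$. The second follows from (17) and (19). ∎

### C.2 Proof of Theorem 2

Condition 2 holds with $A=1$, so Step 2 above applies with absolute constants. Condition on a first sample for which (18) holds and $\hat\tau<2\sigma$. Put $\delta=(\beta^*-\tilde\beta)/\hat\tau$ and
$$R_j=\varepsilon/\hat\tau+\sum_{k\ne j}x_k\delta_k.$$
The variable $R_j$ is symmetric and independent of $x_j$. By (11) and (18), $\mathbb E\,m(R_j)\le4c_1$.

Let $L_j$ be the clean version of $\tilde L_j$. With $a=(\beta_j^*-b)/\hat\tau$, we have $L_j(b)=P_n\rho(R_j+ax_j)$. By (10),
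$$L_j(b)-L_j(\beta_j^*)\ge P_n\{\rho'(R_j)h(ax_j)\}+P_n\big[\{1-C|h(R_j)|\}\,m(ax_j)\big].$$
The first term has mean zero. The second has mean at least $3v_j(a)/4$ if $c_1$ is small enough. Two applications of Lemma A.1 give, for all $b$,
$$L_j(b)-L_j(\beta_j^*)\ge v_j(a)/2-Y_j/n,\tag{20}$$
where $Y_j\ge0$ and $\mathbb P\{Y_j>C(1+z)\}\le e^{-z}$.

By a union bound and the argument following (16), with probability at least $1-2e^{-t}$,
$$\max_jY_j\le C\ell,\qquad\sum_{j\in\mathcal S}Y_j\le Cst.$$
On this event $Y_j/n+\gamma<\lambda$ for every $j$. There are three cases.

- If $j\notin\mathcal S$, then (20) gives $\tilde L_j(0)-\tilde L_j(b_j)\le Y_j/n+\gamma<\lambda$. Hence $\check\beta_j=0$.
- If $j\in\mathcal S$ is selected, then $L_j(b_j)\le L_j(\beta_j^*)+\gamma$. By (20), $v_j((\check\beta_j-\beta_j^*)/\sigma)\le8(Y_j/n+\gamma)$.
- If $j\in\mathcal S$ is not selected, then (20) at $b=0$ gives $\lambda>v_j(\beta_j^*/\hat\tau)/2-Y_j/n-\gamma$. Hence $v_j(\beta_j^*/\sigma)<16\lambda$, and $j\in\mathcal W$ when $C_1\ge16$.

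These three statements give all the bounds. Finally, a wrong or zero sign at $j\in\mathcal S$ implies $|\check\beta_j-\beta_j^*|\ge|\beta_j^*|$, which forces $j\in\mathcal W$. ∎

### C.3 Proof of Theorem 4

We use Assouad's lemma and Fano's inequality (Tsybakov, 2009). The latter is used in the following form. If $M$ hypotheses all have Kullback–Leibler divergence at most $K$ from a common law, then the average probability of correct identification is at most $(K+\log2)/\log M$.

**Part 1.** Choose $a_j$ with $v_j(a_j)=\kappa^2/(2n)$. Consider the hypercube $\beta_j\in\{\beta_j^0,\beta_j^0+a_j\}$, $j\in\mathcal S$, with $\beta^0$ arbitrary. For neighbouring vertices, the Hellinger affinity of one observation is
$$\mathbb E\exp\{-a_j^2x_j^2/(8\kappa^2)\}\ge1-v_j(a_j)/\kappa^2=1-1/(2n).$$
The affinity of the whole sample is therefore at least $1/2$. Each misclassified coordinate costs at least $v_j(a_j/2)\ge\kappa^2/(8n)$. Assouad's lemma gives the claim.

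**Part 2.** The divergence between Cauchy laws of scale $\kappa$ whose centres differ by $u$ is $\log\{1+u^2/(4\kappa^2)\}$ (Chyzak and Nielsen, 2019). This is at most $C\{m(u)+\log_+|u|\}$.

If $\|\beta\|_0\le n$ and $D(\beta)\le1/A$, then $\mathbb P(|x^\top\beta|>z)\le A^2z^{-\alpha}D(\beta)$ for $z\ge1$. Hence the sample law under $\beta$ has divergence at most $CnD(\beta)$ from the law under $0$.

Condition 1(b) and $x_j\not\equiv0$ imply $\sup_av_j(a)>1/A$. We may therefore choose $a_j$ with $v_j(a_j)=v:=c\log(d/s)/n$.

By the sparse Varshamov–Gilbert lemma (Rigollet and Hütter, 2023, Lemma 4.14), there are $M$ binary vectors of weight $s$ with pairwise Hamming distances at least $s/2$ and $\log M\ge(s/8)\log(1+d/(2s))$. Multiply their coordinates by the $a_j$. The resulting vectors are $sv/2$-separated in $D$, and their divergences from $0$ are at most $Cnsv$. An estimator with loss below $sv/8$ identifies the true vector. For small $c$ and large $d$, Fano's inequality gives the first claim.

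For the selection claim, use the $d$ vectors with a single nonzero entry $a_j$.

**Part 3.** Put $v=c\log(s)/n$, and let
$$\mathcal J=\Big\{j\le s:\sum_ia_j^2x_{ij}^2\le4nv\Big\}.$$
With probability at least $e^{-2nv}$, all the values $|a_jx_{ij}|$, $i\le n$, are at most $1$. Given this event, the sum has mean at most $2nv$. So $\mathbb P(j\in\mathcal J)\ge s^{-2c}/2$, independently over $j$. For $c\le1/8$ and large $s$, it follows that $|\mathcal J|\ge\sqrt s$ with probability at least $7/8$.

Give $\beta$ the uniform prior on the hypercube. Given the design, generate it by drawing a uniform vertex $\beta'$ and flipping a uniformly chosen coordinate in $\mathcal J$. Reveal $\beta'$ to the method. Recovering the support then requires identifying one of $|\mathcal J|$ hypotheses, each within divergence $2nv/\kappa^2$ of the law at $\beta'$. When $|\mathcal J|\ge\sqrt s$, Fano's inequality bounds the success probability by $1/4$, for small $c$ and large $s$. The overall success probability is below $1/2$.

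**Part 4.** Let $z_k$ be i.i.d. standard symmetric $\alpha$-stable variables, and let $e_k$ be independent random signs, drawn anew for each observation. Set
$$x_k=z_k\quad(k\ne s+1),\qquad x_{s+1}=s^{-1/\alpha}\sum_{k\le s}e_kz_k.$$
Given the signs, $x^\top\delta$ is stable. The $\alpha$-th power of its scale is
$$\Lambda=\sum_{k\le s}|\delta_k+e_ks^{-1/\alpha}\delta_{s+1}|^\alpha+\sum_{k>s+1}|\delta_k|^\alpha.$$
We have $\Lambda\le2\|\delta\|_\alpha^\alpha$, and Jensen's inequality gives $\mathbb E\Lambda\ge\|\delta\|_\alpha^\alpha/2$. Since $\mathbb E\,m(\Lambda^{1/\alpha}z_1)\asymp\mathbb E\min(\Lambda,1)$, Condition 1 holds.

Let $X$ be the matrix of the first $s$ design columns, and let $X_0$ be column $s+1$. Let $i(k)$ be the row in which $|z_{ik}|$ is largest, and put $w_k=s^{-1/\alpha}e_{i(k),k}$. Averaging over the signs of the $z_{ik}$,
$$\mathbb E\|X_0-Xw\|_2^2\le4s^{1-2/\alpha}\,\mathbb E\sum_{i\ne i(1)}z_{i1}^2.$$
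Since $\mathbb P(|z_1|>z)\le Cz^{-\alpha}$ and $1<\alpha<2$,
$$\mathbb E\sum_{i\ne i(1)}z_{i1}^2\le C\int_0^\infty z\min\{nz^{-\alpha},n^2z^{-2\alpha}\}\,dz\le Cn^{2/\alpha}.$$

Draw $\beta_1,\dots,\beta_s$ independently from $N(\mu,1)$, with $\mu$ so large that all of them exceed $1$ with probability $0.99$. Test $\beta_{s+1}=0$ against $\beta_{s+1}=a:=cs^{1/\alpha-1/2}n^{-1/\alpha}$.

Given the design, the response is Gaussian with covariance $\kappa^2I+XX^\top$ under both hypotheses. The divergence between them is
$$\frac{a^2}2X_0^\top(\kappa^2I+XX^\top)^{-1}X_0\le\frac{a^2}2\Big\{\frac{\|X_0-Xw\|_2^2}{\kappa^2}+\|w\|_2^2\Big\}.$$
Its expectation is at most $Cc^2$. For small $c$, Pinsker's inequality shows that every test has average error at least $1/3$. Discarding the prior event of probability $0.01$ leaves an error of at least $1/4$. Finally, $v_{s+1}(a)\asymp a^\alpha\asymp s^{1-\alpha/2}/n$. ∎

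## References

- Beck, A. and Eldar, Y. C. (2013). Sparsity constrained nonlinear optimization: optimality conditions and algorithms. *SIAM J. Optim.* 23.
- Blake, A. and Zisserman, A. (1987). *Visual Reconstruction.* MIT Press.
- Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. *C. R. Math.* 334.
- Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved Hölder and reverse Hölder inequalities for Gaussian random vectors. *Adv. Math.* 280.
- Chyzak, F. and Nielsen, F. (2019). A closed-form formula for the Kullback–Leibler divergence between Cauchy distributions. arXiv:1905.10965.
- Davis, R. A., Knight, K. and Liu, J. (1992). M-estimation for autoregressions with infinite variance. *Stochastic Process. Appl.* 40.
- Davis, R. A. and Wu, W. (1997). Bootstrapping M-estimates in regression and autoregression with infinite variance. *Statist. Sinica* 7.
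- Fan, J., Wang, W. and Zhu, Z. (2021). A shrinkage principle for heavy-tailed data. *Ann. Statist.* 49.
- Guo, Z. and Zhang, C.-H. (2022). Extreme eigenvalues of nonlinear correlation matrices with applications to additive models. *Stochastic Process. Appl.* 150.
- Hazimeh, H. and Mazumder, R. (2020). Fast best subset selection. *Oper. Res.* 68.
- Krishnan, S. R. (2025). Restricted quasiconvexity isometry property for symmetric α-stable random matrices. arXiv:2507.02649.
- Lecué, G. and Lerasle, M. (2020). Robust machine learning by median-of-means: theory and practice. *Ann. Statist.* 48.
- Lecué, G. and Mendelson, S. (2017). Sparse recovery under weak moment assumptions. *J. Eur. Math. Soc.* 19.
- Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces.* Springer.
- Li, P. and Zhang, C.-H. (2013). Exact sparse recovery with L0 projections. arXiv:1302.0895.
- Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. *COLT.*
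- Loh, P.-L. (2017). Statistical consistency and asymptotic normality for high-dimensional robust M-estimators. *Ann. Statist.* 45.
- Ndaoud, M. and Tsybakov, A. B. (2020). Optimal variable selection and adaptive noisy compressed sensing. *IEEE Trans. Inform. Theory* 66.
- Pan, X., Sun, Q. and Zhou, W.-X. (2021). Iteratively reweighted ℓ₁-penalized robust regression. *Electron. J. Stat.* 15. arXiv:1907.04027.
- Rigollet, P. and Hütter, J.-C. (2023). *High-Dimensional Statistics.* Lecture notes.
- Sasai, T. and Fujisawa, H. (2024). Sparse linear regression when noises and covariates are heavy-tailed and contaminated by outliers. arXiv:2408.01336.
- Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer.
- van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer.
- Zhang, T. (2011). Adaptive forward-backward greedy algorithm for learning sparse representations. *IEEE Trans. Inform. Theory* 57.
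- Zhou, K., Zhang, X., Zhang, W. and Wang, D. (2026). Two-stage robust sparse gradient methods for regression under heavy-tailed designs. arXiv:2601.05669.
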